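\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Noise suppression in stochastic reaction networks with regulated degradation: a universal trade-off and the optimal noise floor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Hilfinger, Vinnicombe and Paulsson conjectured that cross-regulation cannot make every species of a stochastic reaction network sub-Poissonian [Phys. Rev. Lett. 123, 108101 (2019)]. This is now a theorem when molecules are made one at a time and only production is regulated. Anderson has asked whether any such impossibility principle remains when degradation is regulated too. Here we answer this question. The Poisson floor disappears: already for two species, all Fano factors can be made arbitrarily small. What remains is a multiplicative trade-off. In every network with $N$ species, whatever its rate functions, the Fano factors $F_i$ and standard deviations $\sigma_i$ satisfy $\sum_iF_i\prod_{j\ne i}(1+\sigma_j)\ge c_N>0$. If all mean copy numbers are at most $m$, the smallest achievable value of $\max_iF_i$ has exact order $m^{-(N-1)/(N+1)}$. If all means are comparable to $m$ and the degradation rates vary by at most a power of $m$, the optimal order is $m^{-(N-1)/(N+2)}$, up to a logarithmic factor. The lower bounds come from flux balance across level sets of the stationary distribution. The upper bounds come from an explicit network in which one species resets the others.
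\end{abstract}

\section{Introduction}\label{sec:intro}
Many molecular species in a cell are present in small numbers, so their abundances fluctuate as individual molecules are made and destroyed \cite{thattai,paulsson}. The usual measure of these fluctuations is the Fano factor, the stationary variance divided by the mean. A species that is produced at a constant rate and decays by a first-order reaction has a Poisson distribution, and its Fano factor is one. Negative feedback can reduce fluctuations \cite{becskei}, and it is natural to ask how far it can go. Since the rate functions of real networks are seldom known, the most useful answers are bounds that hold for all rate functions at once \cite{lestas,hilfinger}.

One such bound was proposed by Yan, Hilfinger, Vinnicombe and Paulsson \cite{yan}. They considered networks in which the production rate of each species is an arbitrary function of the \emph{other} species, while every molecule decays at a constant rate. They conjectured that such a network cannot bring all of its species below their unregulated noise levels, and proved this in the linear noise approximation. For production of one molecule at a time, Ripsman, Kell and Hilfinger \cite{rkh} found an exact argument based on information flow, and Anderson \cite{anderson1} supplied its justification on the infinite state space. Anderson \cite{anderson2} then extended the result to geometric bursts and gave a counterexample with bursts of sizes one and two.

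All of these results assume constant degradation rates. Cells, however, also control how long their molecules live, for instance through targeted proteolysis and small RNAs. The discussion in \cite{anderson2} ends by asking whether any analogous impossibility principle remains when cross-regulation acts through degradation as well as production. The question has two parts: whether the Poisson floor survives, and, if it does not, what takes its place.

In this paper we settle both parts. We construct networks with any number $N\ge2$ of species in which all Fano factors tend to zero. We prove a multiplicative inequality that holds for all production and degradation rate functions. The inequality and the construction match up to a constant factor, so they determine the order of the optimal noise floor in terms of the copy number. For two species this floor is a cube-root law. We also find the optimal exponent when all species are equally abundant and the degradation rates have a polynomial range. Finally, we show that the known trade-off persists in a rate-weighted form.

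Section~\ref{sec:model} introduces the networks and recalls the trade-off for constant degradation rates. Section~\ref{sec:main} states the results and describes the two-species construction. Sections~\ref{sec:proof1}--\ref{sec:proof3} contain the longer proofs, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Model}\label{sec:model}
We write $\N=\{0,1,2,\dots\}$ and $|x|=\sum_ix_i$ for $x\in\N^N$. The vector $e_i$ is the $i$th unit vector, and $x_{-i}$ is $x$ with its $i$th coordinate removed. The Poisson distribution with mean $\lambda$ is denoted by $\nu_\lambda$. The letters $c$ and $C$ stand for positive constants that depend only on $N$ and may change from line to line.

\subsection{Cross-regulated reaction networks}
Consider $N$ species $S_1,\dots,S_N$ with copy numbers $x\in\N^N$, subject to the reactions
\begin{equation*}
\varnothing\xrightarrow{\;f_i(x_{-i})\;}S_i,\qquad S_i\xrightarrow{\;g_i(x_{-i})\;}\varnothing,\qquad i=1,\dots,N.
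\end{equation*}
Here $f_i$ is the production rate of $S_i$ and $g_i$ is its degradation rate per molecule. As in \cite{yan,anderson2}, a species cannot regulate itself directly, so all feedback passes through other species.

\begin{definition}
A \emph{cross-regulated network} is a family of functions $f_i:\N^{N-1}\to[0,\infty)$ and $g_i:\N^{N-1}\to(0,\infty)$, $i=1,\dots,N$. Its \emph{fold change} is
\begin{equation*}
\Gamma=\max_i\frac{\sup g_i}{\inf g_i}\in[1,\infty].
\end{equation*}
The network is \emph{bounded} if all $f_i$ and $g_i$ are bounded above and bounded away from zero.
\end{definition}

A \emph{line in direction $i$} is a subset of $\N^N$ obtained by fixing $x_{-i}$. Both $f_i$ and $g_i$ are constant along such a line. This is the only structure that we will use.

\subsection{Stationary distributions}
The copy numbers form a continuous-time Markov chain with generator
\begin{equation*}
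L\psi(x)=\sum_{i=1}^Nf_i(x_{-i})\bigl[\psi(x+e_i)-\psi(x)\bigr]+\sum_{i=1}^Nx_ig_i(x_{-i})\bigl[\psi(x-e_i)-\psi(x)\bigr].
\end{equation*}
Let $q(x,x')$ be its transition rates and $q(x)=\sum_{x'\ne x}q(x,x')$ its total jump rate. A probability distribution $\pi$ is \emph{stationary} if
\begin{equation}\label{eq:balance}
\pi(x)q(x)=\sum_{x'\ne x}\pi(x')q(x',x),\qquad x\in\N^N.
\end{equation}
Throughout, $X$ is a random vector with a stationary law $\pi$ that has positive means and finite variances. We put
\begin{equation*}
m_i=\E X_i,\qquad \sigma_i^2=\operatorname{Var}(X_i),\qquad F_i=\sigma_i^2/m_i .
\end{equation*}
Multiplying \eqref{eq:balance} by $\psi(x)$ and summing gives
\begin{equation}\label{eq:test}
\E\,L\psi(X)=0\qquad\text{whenever}\qquad\E\bigl[q(X)|\psi(X)|\bigr]<\infty.
\end{equation}

\begin{proposition}\label{prop:tails}
A bounded network is irreducible, non-explosive and positive recurrent. If $M$ is a positive integer with $f_i\le Mg_i$ for all $i$, then its stationary distribution satisfies
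\begin{equation}\label{eq:tails}
\Prob(X_i=n)\le\Gamma\,2^{2M-n},\qquad n\ge2M.
\end{equation}
\end{proposition}

\begin{proof}
Irreducibility is clear. The function $V(x)=|x|$ satisfies $LV\le\alpha-\beta V$ for some $\alpha,\beta>0$. By the Foster--Lyapunov criterion \cite{meyn}, this implies non-explosivity, positive recurrence and $\E|X|<\infty$. Put $G_n=\E[g_i;X_i=n]$. Identity \eqref{eq:test} for $\psi=\one\{x_i\le n\}$ gives $(n+1)G_{n+1}=\E[f_i;X_i=n]\le MG_n$. Hence $G_n\le2^{2M-n}\sup g_i$ for $n\ge2M$. Since $\Prob(X_i=n)\le G_n/\inf g_i$, the bound follows.
\end{proof}

\subsection{The trade-off for constant degradation rates}
Suppose that each $g_i$ is a constant $1/\tau_i$. Under hypotheses that include all bounded networks, the result of \cite{rkh,anderson1} is
\begin{equation}\label{eq:known}
\sum_{i=1}^N\frac{F_i-1}{\tau_i}\ge0.
\end{equation}
In particular $\max_iF_i\ge1$. We call this the \emph{Poisson floor}. It holds whatever the number of species and their abundances.

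\section{Limits on noise suppression}\label{sec:main}
We begin with an inequality for all networks and show that it is attained. We then consider two restricted regimes: equally abundant species and limited fold change.

\subsection{A universal trade-off}

\begin{theorem}\label{thm:tradeoff}
Every stationary distribution of every cross-regulated network satisfies
\begin{equation}\label{eq:tradeoff}
\sum_{i=1}^NF_i\prod_{j\ne i}(1+\sigma_j)\ \ge\ \frac{1}{108\,(8N)^{N/2}}.
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof1}.
\end{proof}

Thus all Fano factors can be small only if some species fluctuate by many molecules in absolute terms. The theorem needs neither irreducibility nor growth conditions on the rates. It also holds when production occurs in bursts with arbitrary size distributions (Remark~\ref{rem:bursts}).

\subsection{The optimal noise floor}
The next theorem is our main result. It shows that the Poisson floor fails and identifies its replacement.

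\begin{theorem}\label{thm:floor}
Let $N\ge2$.
\begin{itemize}
\item[(i)] If $m\ge1$ and $m_i\le m$ for all $i$, then
\begin{equation*}
\max_iF_i\ge c\,m^{-\frac{N-1}{N+1}}.
\end{equation*}
\item[(ii)] For every sufficiently large $m$, there is a bounded network with $\Gamma\le m^C$ and $m_i\le m$ for all $i$, such that
\begin{equation*}
\max_iF_i\le C\,m^{-\frac{N-1}{N+1}}.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof2}.
\end{proof}

Part (ii) also shows that the left-hand side of \eqref{eq:tradeoff} can stay bounded while all Fano factors tend to zero. The following example describes the construction in its simplest case.

\begin{example}\label{ex:two}
Let $N=2$, let $m$ be a large integer, and let $s=\lceil m^{1/3}\rceil$. We say that a species is \emph{driven to} $\nu_\lambda$ when its production and degradation rates are both very large and have ratio $\lambda$. Apart from very small basal rates, the network obeys the following rules.
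\begin{itemize}
\item $S_1$ is driven to $\nu_1$ when $x_2=m$. It is frozen when $m<x_2\le m+s$, and it is driven to $\nu_{9m}$ otherwise.
\item $S_2$ decays at unit rate and is produced at rate $ms$ when $x_1=1$. It is driven to $\nu_m$ when $x_1=9m$.
\end{itemize}
A typical cycle starts with $x_2=m$, while $x_1$ fluctuates rapidly. Since $S_2$ is produced only when $x_1=1$, its first production event freezes $x_1$ at the value $1$. The count $x_2$ then climbs through $s$ values. When it overshoots, $x_1$ rises to $9m$, and $x_2$ fluctuates rapidly until it returns to $m$. This brings $x_1$ down again. The reset takes a negligible time, so $S_1$ is noisy for a fraction of order $1/s$ of the time, and $S_2$ stays in a window of width $s$. Proposition~\ref{prop:construction} below gives the precise bounds $\sigma_1^2\le C/s$ and $\sigma_2^2\le Cs^2$. Both Fano factors are therefore $O(m^{-1/3})$.
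\end{example}

\subsection{Equally abundant species}
The network in Example~\ref{ex:two} relies on one species with a low copy number. The Poisson floor also fails when all species are abundant, but the exponent changes.

\begin{theorem}\label{thm:equal}
Let $N\ge2$.
\begin{itemize}
\item[(i)] If $m\ge2$, $\Gamma<\infty$ and $m/2\le m_i\le2m$ for all $i$, then
\begin{equation*}
\max_iF_i\ge c\,m^{-\frac{N-1}{N+2}}\,\bigl[\log(\Gamma m)\bigr]^{-\frac3{N+2}}.
\end{equation*}
\item[(ii)] For every sufficiently large integer $m$, there is a bounded network with $\Gamma\le m^C$ and $|m_i-m|\le C\sqrt m$ for all $i$, such that
\begin{equation*}
\max_iF_i\le C\,m^{-\frac{N-1}{N+2}}.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof3}.
\end{proof}

For two species this is a quartic-root law. It concerns a different resource from the quartic-root law of Lestas, Vinnicombe and Paulsson \cite{lestas}, which limits the noise of one species in terms of the number of signalling events.

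\subsection{Limited fold change}
Our constructions use a large fold change. This cannot be avoided, because \eqref{eq:known} remains true when the fluctuations of each species are weighted by its degradation rate. The proof adapts the entropy argument of \cite{rkh,anderson1}.

\begin{theorem}\label{thm:weighted}
Every bounded network satisfies
\begin{equation}\label{eq:weighted}
\sum_{i=1}^N\frac1{m_i}\,\E\Bigl[g_i(X_{-i})\bigl((X_i-m_i)^2-X_i\bigr)\Bigr]\ge0 .
\end{equation}
Consequently $\max_iF_i\ge1/\Gamma$.
\end{theorem}

\begin{proof}
Let $\nu=\nu_{m_1}\otimes\dots\otimes\nu_{m_N}$ and $h=\pi/\nu$. By \eqref{eq:tails}, $\pi$ decays exponentially. Since $t|\log t|\le2\sqrt t$ on $(0,1]$, identity \eqref{eq:test} applies to $\log h$, and it also applies to polynomials. The inequality $\log t\le t-1$ gives
\begin{align*}
0=\E L\log h(X)&\le\sum_{x'}\pi(x')\Bigl[\sum_{x\ne x'}\frac{\nu(x)}{\nu(x')}q(x,x')-q(x')\Bigr]\\
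&=\sum_i\E\Bigl[\frac{f_iX_i}{m_i}+g_im_i-f_i-g_iX_i\Bigr]=\sum_i\frac{\E[(f_i-g_im_i)(X_i-m_i)]}{m_i}.
\end{align*}
Identity \eqref{eq:test} for $x_i$ and for $(x_i-m_i)^2$ yields $\E[(f_i-g_iX_i)(X_i-m_i)]=-\E[g_iX_i]$. Substituting $f_i-g_im_i=(f_i-g_iX_i)+g_i(X_i-m_i)$ proves \eqref{eq:weighted}. The $i$th term of \eqref{eq:weighted} is at most $(\Gamma F_i-1)\inf g_i$, which gives the last claim.
\end{proof}

\subsection{Summary of main results}
Table~\ref{tab:summary} compares the regimes. With constant degradation rates, the noise floor does not depend on abundance. With regulated degradation, it decays as a power of the copy number, and the exponent depends on the number of species.

\begin{table}[htb]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}llll@{}}
\toprule
Regime & Lower bound on $\max_iF_i$ & Achievable & Reference\\
\midrule
Constant degradation rates & $1$ & $1$ & \cite{rkh,anderson1}\\
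All $m_i\le m$ & $c\,m^{-\frac{N-1}{N+1}}$ & $C\,m^{-\frac{N-1}{N+1}}$ & Theorem~\ref{thm:floor}\\
All $m_i\in[m/2,2m]$, $\Gamma\le m^C$ & $c\,m^{-\frac{N-1}{N+2}}(\log m)^{-\frac3{N+2}}$ & $C\,m^{-\frac{N-1}{N+2}}$ & Theorem~\ref{thm:equal}\\
Bounded, fold change at most $\Gamma$ & $\Gamma^{-1}$ & $C\,\Gamma^{-c}$ & Theorems~\ref{thm:weighted} and \ref{thm:floor}\\
\bottomrule
\end{tabular}
\caption{\textbf{Noise floors of cross-regulated networks with $N\ge2$ species.}}\label{tab:summary}
\end{table}

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{sec:proof1}
We estimate the largest stationary probability $\pi_{\max}=\max_x\pi(x)$ from both sides. The lower estimate uses nothing about the dynamics.

\begin{lemma}\label{lem:likely}
There is a state $x^0$ such that $|x_i^0-m_i|\le\sqrt{2N}\sigma_i$ for all $i$ and
\begin{equation*}
\pi(x^0)\ge\tfrac12(8N)^{-N/2}\prod_{j=1}^N(1+\sigma_j)^{-1}.
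\end{equation*}
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the set of states with $|x_i-m_i|\le\sqrt{2N}\sigma_i$ for all $i$ has probability at least $1/2$. It contains at most $\prod_j(1+\sqrt{8N}\sigma_j)$ points.
\end{proof}

The upper estimate says that cross-regulation cannot create a tall peak. We obtain it by applying the classical balance of probability flux across a cut \cite{kelly} to all level sets of $\pi$.

\begin{proposition}\label{prop:peak}
For any positive integers $z_1,\dots,z_N$,
\begin{equation*}
\pi_{\max}\le6\sum_{i=1}^N\frac{\E|X_i-z_i|}{z_i}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $d_i=\E|X_i-z_i|$ and $t_0=3\max_id_i/z_i$. We may assume that $t_0<\pi_{\max}$. Fix $t\in(t_0,\pi_{\max})$ and let $A=\{x:\pi(x)>t\}$, a finite nonempty set. Markov's inequality gives $\Prob(|X_i-z_i|\ge z_i/3)\le t_0$. Hence
\begin{equation}\label{eq:inside}
x_i>2z_i/3\qquad\text{for all }x\in A\text{ and all }i.
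\end{equation}

Summing \eqref{eq:balance} over $A$ shows that the net flux out of $A$ is zero. We split this flux along lines. Consider a line in direction $i$ with rates $f$ and $g$, and let $p_0,p_1,\dots$ be the values of $\pi$ on it. Each maximal interval $\{a,\dots,n-1\}$ of $A$ on this line contributes
\begin{equation*}
f\,(p_{n-1}-p_{a-1})+g\,(ap_a-np_n).
\end{equation*}
The first term is nonnegative because $p_{n-1}>t\ge p_{a-1}$. The contributions sum to zero and $g>0$, so at least one interval satisfies $ap_a\le np_n$. For this interval $p_n>0$, and
\begin{equation}\label{eq:cover}
p_n\le t<p_a\le p_n\Bigl(1+\frac{n-a}a\Bigr).
\end{equation}

For a state $x$ with $\pi(x)>0$, let $R_i(x)$ be the number of states $x'$ with $\pi(x')>\pi(x)$ on the line through $x$ in direction $i$. Take $x$ to be the point with coordinate $n$ in \eqref{eq:cover}. Then $n-a\le R_i(x)$, and \eqref{eq:inside} gives
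\begin{equation*}
\pi(x)\le t\le\pi(x)+\frac{3}{2z_i}\pi(x)R_i(x).
\end{equation*}
As $i$ and $x$ vary, these intervals therefore cover $(t_0,\pi_{\max})$. Comparing lengths, we obtain
\begin{equation}\label{eq:lengths}
\pi_{\max}-t_0\le\sum_{i=1}^N\frac3{2z_i}\sum_{x:\,\pi(x)>0}\pi(x)R_i(x).
\end{equation}

The contribution of one line to the inner sum is at most $\sum_{k<n}\min(p_k,p_n)$. Assign each pair $\{k,n\}$ to a member that is farthest from $z_i$, and bound the minimum by the value at that member. At most $2|n-z_i|$ pairs are assigned to $n$. The line therefore contributes at most $2\sum_np_n|n-z_i|$, and the inner sum in \eqref{eq:lengths} is at most $2d_i$. Thus $\pi_{\max}\le t_0+3\sum_id_i/z_i\le6\sum_id_i/z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Since $X_i$ is integer-valued, $\E X_i^2\ge m_i$, and so $F_i\ge1-m_i$. This proves \eqref{eq:tradeoff} if some $m_i$ is less than $1/2$.

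Otherwise, let $z_i\ge1$ be an integer nearest to $m_i$. Then $z_i\ge2m_i/3$ and $|X_i-z_i|\le2|X_i-m_i|$. Because $X_i-z_i$ is an integer, we also have $|X_i-z_i|\le(X_i-z_i)^2$. Therefore
\begin{equation*}
\E|X_i-z_i|\le\min(2\sigma_i,4\sigma_i^2)\le\frac{6\sigma_i^2}{1+\sigma_i}.
\end{equation*}
Proposition~\ref{prop:peak} now gives $\pi_{\max}\le54\sum_iF_i/(1+\sigma_i)$. Combining this with Lemma~\ref{lem:likely} yields \eqref{eq:tradeoff}.
\end{proof}

\begin{remark}\label{rem:bursts}
Suppose that production causes the jumps $x\to x+ke_i$, $k\ge1$, at rates $f_{ik}(x_{-i})$ with $\sum_kf_{ik}<\infty$. On a given line, the number of points $n\in A$ with $n+k\notin A$ is at least the number of points $n\notin A$ with $n+k\in A$. The former have $p_n>t$ and the latter have $p_n\le t$. The net flux out of $A$ due to production is thus still nonnegative. No other property of production was used, so Theorem~\ref{thm:tradeoff} and Theorem~\ref{thm:floor}(i) hold for arbitrary bursts.
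\end{remark}

\section{Proof of Theorem~\ref{thm:floor}}\label{sec:proof2}
The upper bounds in Theorems~\ref{thm:floor} and \ref{thm:equal} come from a single family of networks. Its mechanism resembles stochastic resetting \cite{evans}, except that here the reset must be carried out by the species themselves.

\begin{proposition}\label{prop:construction}
Let $N\ge2$ and let $m$ be a sufficiently large integer. Let $\mu,w,s$ be integers with $1\le\mu\le m$, $0\le w\le\sqrt\mu$ and $1\le s\le m$. Then there is a bounded network with $\Gamma\le m^C$ such that
\begin{equation*}
\E(X_1-\mu)^2\le w^2+\frac{C\mu^{3/2}}{(w+1)s^{N-1}},\qquad\E(X_k-m)^2\le2s^2\quad(2\le k\le N).
\end{equation*}
\end{proposition}

We first define the network. Write $x=(x_1,y)$ with $y=(x_2,\dots,x_N)$, and likewise $X=(X_1,Y)$. Set
\begin{gather*}
y^*=(m,\dots,m),\qquad B=\{m,\dots,m+s\}^{N-1},\qquad I=\{\mu,\dots,\mu+w\},\\
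b=9m,\qquad r_k=ms^{N+1-k}\quad(2\le k\le N),\qquad\varepsilon=m^{-K}.
\end{gather*}
The exponent $K=K(N)\ge1$ will be chosen at the end. The rates of $S_1$ are
\begin{align*}
f_1&=\varepsilon+\varepsilon^{-1}\bigl(\mu\,\one\{y=y^*\}+b\,\one\{y\notin B\}\bigr),\\
g_1&=\varepsilon+\varepsilon^{-1}\bigl(\one\{y=y^*\}+\one\{y\notin B\}\bigr).
\end{align*}
For $2\le k\le N$, the rates of $S_k$ are
\begin{align*}
f_k&=\varepsilon+r_k\,\one\{x_1\in I\text{ and }x_j=m\text{ for all }j>k\}+\varepsilon^{-1}m\,\one\{x_1=b\},\\
g_k&=1+\varepsilon^{-1}\one\{x_1=b\}.
\end{align*}
No species enters its own rates, and the network is bounded with $\Gamma\le2m^{2K}$. We split the generator as $L=\varepsilon^{-1}L_0+L_1$, where $\varepsilon^{-1}L_0$ collects the terms with the factor $\varepsilon^{-1}$. We call the corresponding transitions \emph{fast}.

A quantity is called \emph{negligible} if its absolute value is at most $m^C\varepsilon^c$ for all $m\ge m_0(N,K)$. Here $c$ and $C$ depend only on $N$, and in particular not on $K$. Quantities that are exponentially small in $m$ are negligible. So are square roots of negligible quantities and their products with fixed powers of $m$.

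We have $f_i\le Mg_i$ with $M=9m^N$. By \eqref{eq:tails}, for large $m$,
\begin{equation}\label{eq:apriori}
\Prob\bigl(\max_iX_i>4M\bigr)\ \text{is negligible},\qquad\E|X|^4\le m^C.
\end{equation}
The total jump rate of $L_1$ is at most $N+Nm^N+|x|$. Hence \eqref{eq:test} gives
\begin{equation}\label{eq:fast}
|\E L_0\psi(X)|=\varepsilon\,|\E L_1\psi(X)|\le\delta\sup|\psi|,\qquad\delta:=m^C\varepsilon,
\end{equation}
for every bounded function $\psi$. Our first lemma shows that $S_1$ is close to its Poisson equilibrium wherever it is fast.

\begin{lemma}\label{lem:lines}
Let $(U,\lambda)$ be either $(\{y^*\},\mu)$ or $(\N^{N-1}\setminus B,\,b)$, and put $p_n=\Prob(X_1=n,\,Y\in U)$. Then $\sum_n|p_n-\Prob(Y\in U)\nu_\lambda(n)|$ is negligible.
\end{lemma}

\begin{proof}
Apply \eqref{eq:fast} to $\psi=\one\{x_1\le n,\,y\in U\}$ if $n<b$, and to $\psi=\one\{x_1>n,\,y\in U\}$ if $n\ge b$. These functions vanish on the hyperplane $x_1=b$, so the fast transitions of $S_2,\dots,S_N$ do not contribute. We obtain
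\begin{equation*}
|\lambda p_n-(n+1)p_{n+1}|\le\delta,\qquad n\ge0.
\end{equation*}
Let $\alpha=p_\lambda/\nu_\lambda(\lambda)$ and $\Delta_n=p_n-\alpha\nu_\lambda(n)$, so that $\Delta_\lambda=0$. For $n\ge\lambda$ we have $|\Delta_{n+1}|\le|\Delta_n|+\delta$, and for $n<\lambda$ we have $|\Delta_n|\le|\Delta_{n+1}|+\delta$. Thus $|\Delta_n|\le|n-\lambda|\delta$, and $\sum_{n\le4M}|\Delta_n|$ is negligible. The sum over $n>4M$ is negligible by \eqref{eq:apriori} and the bound $\nu_\lambda(n)/\nu_\lambda(\lambda)\le2^{2M-n}$. Finally, $|\Prob(Y\in U)-\alpha|\le\sum_n|\Delta_n|$.
\end{proof}

Next we show that the resets, and the rare errors caused by the basal rates, occupy a negligible fraction of time.

\begin{lemma}\label{lem:support}
The probability that $Y\ne y^*$ and $X\notin I\times B$ is negligible.
\end{lemma}

\begin{proof}
We treat in turn the hyperplane $x_1=b$, the region $y\notin B$, and the remaining states.

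Since $\nu_\mu(b)\le(e\mu/b)^b\le(e/9)^{9m}$, Lemma~\ref{lem:lines} shows that $\pi(b,y^*)$ is negligible. Let $T_t$ be the semigroup of $N-1$ independent species, each with production rate $m$ and degradation rate $1$ per molecule. Define
\begin{equation*}
\psi(x)=\int_0^mT_t\one_{\{y^*\}}(y)\,dt .
\end{equation*}
This function does not depend on $x_1$ and lies between $0$ and $m$. It satisfies
\begin{equation*}
L_0\psi(x)=\one\{x_1=b\}\bigl(T_m\one_{\{y^*\}}(y)-\one\{y=y^*\}\bigr).
\end{equation*}
By \eqref{eq:fast}, $\E[T_m\one_{\{y^*\}}(Y);X_1=b]$ is negligible. Under $T_t$, a species started from $n$ molecules is at time $m$ the sum of two independent variables, one binomial with parameters $n$ and $e^{-m}$ and one Poisson with mean $m(1-e^{-m})$. If $n\le4M$ and $m$ is large, this sum equals $m$ with probability at least $c/\sqrt m$. Hence $T_m\one_{\{y^*\}}(y)\ge cm^{-(N-1)/2}$ when all coordinates of $y$ are at most $4M$. Together with \eqref{eq:apriori}, this shows that $\Prob(X_1=b)$ is negligible.

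Lemma~\ref{lem:lines} shows that $\Prob(Y\notin B)\nu_b(b)$ exceeds $\Prob(X_1=b)$ by at most a negligible amount. Since $\nu_b(b)\ge c/\sqrt m$, the probability $\Prob(Y\notin B)$ is negligible.

It remains to consider $D=\{x:x_1\notin I\cup\{b\},\ y\in B\setminus\{y^*\}\}$. Put
\begin{equation*}
\psi(x)=\one_D(x)\sum_{k=2}^N(x_k-m),
\end{equation*}
so that $1\le\psi\le Ns$ on $D$. Every fast transition starts and ends outside $D$, and the same is true of the production events with rates $r_k$. A degradation event of $S_2,\dots,S_N$ can increase $\psi$ only if it starts from $y\notin B$. From a state in $D$, each such event lowers $\psi$ by at least one, and their total rate is at least $m$. All other transitions have total rate $\varepsilon(N+x_1)$. Therefore
\begin{equation*}
L\psi(x)\le-m\one_D(x)+Ns\,|x|\,\one\{y\notin B\}+Ns\,\varepsilon(N+x_1).
\end{equation*}
The last two terms have negligible expectation, by \eqref{eq:apriori} and the Cauchy--Schwarz inequality. Since $\E L\psi(X)=0$, the probability $\Prob(X\in D)$ is negligible.
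\end{proof}

The rates $r_k$ were chosen so that probability spreads from the line $y=y^*$ over the whole box $I\times B$, one coordinate after another.

\begin{lemma}\label{lem:spread}
For all $(n,y)\in I\times B$, we have $\pi(n,y)\ge e^{-4N^2}\pi(n,y^*)$.
\end{lemma}

\begin{proof}
Let $x=(n,y)\in I\times B$ with $y\ne y^*$, and let $k\ge2$ be the largest index with $x_k>m$. Then $x-e_k\in I\times B$ and $q(x-e_k,x)\ge r_k$. No fast transition is possible from $x$, and the term $r_j$ is absent from $f_j$ for $2\le j<k$. All coordinates of $x$ are at most $2m$, so
\begin{equation*}
q(x)\le r_k+\sum_{j>k}r_j+3Nm\le r_k\Bigl(1+\frac{4N}s\Bigr).
\end{equation*}
The last step uses $m\le r_k/s$ and $r_j\le r_k/s$ for $j>k$. By \eqref{eq:balance}, $\pi(x)\ge(1+4N/s)^{-1}\pi(x-e_k)$. At most $Ns$ such steps lead from $x$ to $(n,y^*)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
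Put $\theta=\Prob(Y=y^*)$. Summing Lemma~\ref{lem:spread} over $I\times B$ gives
\begin{equation*}
\Prob(X_1\in I,\,Y=y^*)\le Cs^{-(N-1)}.
\end{equation*}
By Lemma~\ref{lem:lines}, the left-hand side equals $\theta\nu_\mu(I)$ up to a negligible error. Since $w\le\sqrt\mu$, Stirling's formula gives $\nu_\mu(I)\ge c(w+1)/\sqrt\mu$. Up to a negligible error, we therefore have
\begin{equation}\label{eq:theta}
\theta\le\frac{C\sqrt\mu}{(w+1)s^{N-1}}.
\end{equation}

By \eqref{eq:apriori} and the Cauchy--Schwarz inequality, the exceptional event of Lemma~\ref{lem:support} makes a negligible contribution to every second moment. In the same way, Lemma~\ref{lem:lines} shows that $\E[(X_1-\mu)^2;Y=y^*]-\theta\mu$ is negligible. Hence, up to negligible errors,
\begin{equation*}
\E(X_1-\mu)^2\le w^2+\theta\mu,\qquad\E(X_k-m)^2\le s^2\quad(k\ge2).
\end{equation*}
Insert \eqref{eq:theta}, and choose $K=K(N)$ so large that the total error in each of these bounds is at most $m^{-N}$. The errors are then absorbed, because $s\ge1$ and $\mu^{3/2}(w+1)^{-1}s^{-(N-1)}\ge m^{-N}$.
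\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
For part (i), put $F=\max_iF_i$. Then $\sigma_j\le\sqrt{Fm}$, and Theorem~\ref{thm:tradeoff} gives $F(1+\sqrt{Fm})^{N-1}\ge c$. If $Fm\le1$, then $F\ge c$, which suffices because $m\ge1$. Otherwise $F^{(N+1)/2}m^{(N-1)/2}\ge c$, which is the claim.

For part (ii), apply Proposition~\ref{prop:construction} with $\lfloor m/2\rfloor$ in place of $m$, and with $\mu=1$, $w=0$ and $s=\lceil m^{1/(N+1)}\rceil$. Then $\E(X_1-1)^2\le Cs^{-(N-1)}$. For large $m$ it follows that $1/2\le m_1\le2$ and $F_1\le Cs^{-(N-1)}$. For $k\ge2$ we have $|m_k-\lfloor m/2\rfloor|\le2s$, so $m/3\le m_k\le m$ and $F_k\le Cs^2/m$. Both bounds are of order $m^{-(N-1)/(N+1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:equal}}\label{sec:proof3}
For equally abundant species we need more than Proposition~\ref{prop:peak}. The next lemma shows that every peak of $\pi$ has a ridge that extends, in some direction, almost as far as a Poisson standard deviation. Its proof uses powers of a truncated solution as test functions, as in the classical maximum principle for elliptic equations in divergence form \cite[Chapter~8]{gilbarg}.

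\begin{lemma}\label{lem:ridge}
Suppose that $\Gamma<\infty$ and $\rho=\pi(x^0)>0$. Let $A$ be the nearest-neighbour connected component of $x^0$ in $\{x:\pi(x)>\rho/2\}$. Write its projection on the $i$th axis as $\{a_i,\dots,a_i+\ell_i-1\}$, and put $\Lambda=2+\log(2\Gamma/\rho)$. Then $4\Lambda\ell_i^2\ge a_i+1$ for some $i$.
\end{lemma}

\begin{proof}
Note that $|A|\le2/\rho$. Put $p=\Lambda-1\ge1$ and
\begin{equation*}
u=(2\pi/\rho-1)\one_A,\qquad v=u^{(p+1)/2}.
\end{equation*}
On $A$ we have $2\pi/\rho=1+u$. At a state outside $A$ that is adjacent to $A$, we have $2\pi/\rho\le1=1+u$ and $Lu^p\ge0$. At all other states $Lu^p=0$. Identity \eqref{eq:test} for the finitely supported function $u^p$ therefore gives
\begin{equation}\label{eq:sub}
0\le\sum_x(1+u(x))\,Lu^p(x).
\end{equation}

We split this sum along lines. Fix a line in direction $i$ with rates $f$ and $g$, and let $u_n$ and $v_n$ be the values of $u$ and $v$ on it. Production contributes
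\begin{equation*}
f\sum_{n\ge0}(1+u_n)(u_{n+1}^p-u_n^p)=f\Bigl[-u_0^p+\sum_nu_nu_{n+1}^p-\sum_nu_n^{p+1}\Bigr],
\end{equation*}
which is nonpositive by H\"older's inequality. For degradation we use
\begin{equation*}
u_n(u_{n-1}^p-u_n^p)\le\frac p{p+1}(v_{n-1}^2-v_n^2)-\frac1{p+1}(v_{n-1}-v_n)^2.
\end{equation*}
This is a rearrangement of the weighted arithmetic--geometric mean inequality $\alpha\beta^p\le\frac{p-1}{p+1}\beta^{p+1}+\frac2{p+1}(\alpha\beta)^{(p+1)/2}$, with $\alpha=u_n$ and $\beta=u_{n-1}$. Every finitely supported sequence satisfies $\sum_{n\ge1}n(\phi_{n-1}-\phi_n)=\sum_{n\ge0}\phi_n$. Hence degradation contributes
\begin{equation*}
g\sum_{n\ge1}n(1+u_n)(u_{n-1}^p-u_n^p)\le g\Bigl[\sum_nu_n^p+\sum_nu_n^{p+1}-\frac1\Lambda\sum_{n\ge1}n(v_{n-1}-v_n)^2\Bigr].
\end{equation*}
The sequence $v_n$ is supported in $\{a_i,\dots,a_i+\ell_i-1\}$. Writing each $v_n$ as a sum of the increments to its right and applying the Cauchy--Schwarz inequality, we find
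\begin{equation*}
\sum_{n\ge1}n(v_{n-1}-v_n)^2\ge\frac{a_i+1}{\ell_i^2}\sum_nv_n^2 .
\end{equation*}

Let $\kappa=\min_i(a_i+1)/\ell_i^2$ and $\gamma(x)=\sum_ig_i(x_{-i})$. Summing over all lines, we deduce from \eqref{eq:sub} that
\begin{equation*}
\Bigl(\frac\kappa\Lambda-1\Bigr)\sum_{x\in A}\gamma(x)u(x)^{p+1}\le\sum_{x\in A}\gamma(x)u(x)^p .
\end{equation*}
Let $\|u\|$ be the $L^{p+1}$ norm of $u$ for the probability measure on $A$ proportional to $\gamma$. By Jensen's inequality, $\kappa/\Lambda-1\le1/\|u\|$. On the other hand, $u(x^0)=1$, and $x^0$ has mass at least $1/(\Gamma|A|)$ under this measure. So $1/\|u\|\le(2\Gamma/\rho)^{1/\Lambda}\le e$, and $\kappa\le(1+e)\Lambda\le4\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
For part (i), put $V=\max_i\sigma_i^2$ and $H=m/\log(\Gamma m)$. Since $\max_iF_i\ge V/(2m)$, it suffices to prove that
\begin{equation}\label{eq:goal}
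V\ge cH^{3/(N+2)}.
\end{equation}
Theorem~\ref{thm:tradeoff} gives $V(1+\sqrt V)^{N-1}\ge cm$, and hence $V\ge c$. We may therefore assume that $H$, and with it $m$, exceeds any given constant depending on $N$. We may also assume that $V\le m$.

Let $x^0$ be the state given by Lemma~\ref{lem:likely}. Then $x_i^0\ge m/4$ for all $i$, and
\begin{equation*}
\rho=\pi(x^0)\ge cV^{-N/2}\ge cm^{-N/2}.
\end{equation*}
In Lemma~\ref{lem:ridge} we thus have $\Lambda\le C\log(\Gamma m)$. For the index $i$ provided by that lemma,
\begin{equation*}
5\Lambda\ell_i^2\ge a_i+\ell_i>x_i^0\ge m/4,
\end{equation*}
so $\ell_i\ge c\sqrt H\ge2$. The variable $X_i$ takes each of $\ell_i$ consecutive values with probability greater than $\rho/2$. Therefore
\begin{equation*}
V\ge\frac\rho2\cdot\frac{\ell_i^3-\ell_i}{12}\ge cV^{-N/2}H^{3/2},
\end{equation*}
which proves \eqref{eq:goal}.

For part (ii), apply Proposition~\ref{prop:construction} with $\mu=m$ and $w=s=\lceil m^{3/(2N+4)}\rceil$. For large $m$ we have $w\le\sqrt m$, as required. For every $i$ we obtain
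\begin{equation*}
\E(X_i-m)^2\le C\bigl(s^2+m^{3/2}s^{-N}\bigr)\le Cm^{3/(N+2)}.
\end{equation*}
This gives the stated bounds on both $|m_i-m|$ and $F_i$.
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusion}
We have determined what remains of the noise trade-off of \cite{yan} when degradation is cross-regulated along with production. The Poisson floor is lost for every $N\ge2$, even among irreducible networks with bounded rates. A weaker impossibility principle survives without any restriction on the rate functions. It is the multiplicative inequality \eqref{eq:tradeoff}, and the floor $m^{-(N-1)/(N+1)}$ that it implies is attained up to a constant factor.

Theorem~\ref{thm:weighted} explains the difference between the two kinds of regulation. The Poisson floor constrains fluctuations only after they are weighted by the degradation rates. When these rates are constant, the weighted and unweighted variances agree. When they are regulated, a network can confine its large fluctuations to brief periods of rapid turnover, which carry much weight but take little time. It cannot, however, build an arbitrarily tall peak in its stationary distribution, and this is the source of the power laws.

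Some finer questions remain. For equally abundant species, our bounds differ by a logarithmic factor, and we do not know whether an exponentially large fold change can improve the exponent. The best dependence on the fold change alone lies between $\Gamma^{-1}$ and a smaller power of $1/\Gamma$, and its exact order is open. Finally, our networks use sharply switching, non-monotone rate functions. They mark the limit of what cross-regulation can achieve, and it would be interesting to know how close monotone or mass-action regulation can come to that limit.

\end{document}
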